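\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[HNLS on $\R\times\T$: an elementary proof]{An elementary proof of critical well-posedness for hyperbolic nonlinear Schr\"odinger equations on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang on local well-posedness and small data scattering for the hyperbolic nonlinear Schr\"odinger equations (HNLS) on $\R\times\T$. For the nonlinearity $|u|^{2k}u$ with $k\geq2$, we show that free waves with data in the critical space $H^{1-1/k}$ belong to $L^{2k}_tL^\infty_{x,y}$ globally in time. For the cubic nonlinearity, we derive the lossless $L^4$ estimate of Deng, Fan and Zhao from the Cauchy--Schwarz inequality. A classical contraction argument then gives the theorem, without $\epsilon$-removal or atomic function spaces.
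\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M=\R\times\T$, let $k\geq1$ be an integer and let $\sigma\in\{1,-1\}$. This paper concerns the Cauchy problem for the hyperbolic nonlinear Schr\"odinger equation (HNLS)
\begin{equation}\label{HNLS}
\begin{cases}
i\partial_tu+\Box u=\sigma|u|^{2k}u,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x,y)\in\R\times\M,
\end{equation}
where $\Box=\partial_x^2-\partial_y^2$. The equation is a model for deep water wave trains and is closely related to the Davey--Stewartson systems. We refer to \cite{GS93} for early results and to \cite{SW24} for a survey.

On $\R^2$, scaling singles out the Sobolev exponent
\[
s_k:=1-\frac1k,
\]
and the Cauchy theory at this regularity follows from the Strichartz estimates, just as for the elliptic equation \cite{CW90}. On $\T^2$, frequencies on a null line do not disperse, and the $L^4$ estimate loses a quarter of a derivative \cite{GT12,W13}. Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW25} showed that one Euclidean direction is enough to reach the exponent $s_k$. Our purpose is to prove their theorem by elementary means.

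For a time interval $I$, set
\[
S(I):=\begin{cases}L^4(I;L^4(\M)),&k=1,\\ L^{2k}(I;L^\infty(\M)),&k\geq2.\end{cases}
\]
An \emph{$H^s$ solution} on $I\ni0$ is a function $u\in C(I;H^s(\M))$ that belongs to $S(J)$ for every compact interval $J\subset I$ and satisfies the Duhamel formulation of \eqref{HNLS}.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item[(i)] \textup{(Local well-posedness)} Let $k\geq1$ and $s\geq s_k$. Every $u_0\in H^s(\M)$ has a neighborhood in $H^s(\M)$ on which \eqref{HNLS} has a unique $H^s$ solution on a common interval $[-T,T]$. The solution map is Lipschitz from this neighborhood to $C([-T,T];H^s)$. If $s>s_k$, then $T$ depends on $u_0$ only through an upper bound for $\|u_0\|_{H^s}$.
\item[(ii)] \textup{(Small data global well-posedness)} For each $k\geq2$ there is $\epsilon>0$ with the following property. If $\|u_0\|_{H^{s_k}}\leq\epsilon$, then \eqref{HNLS} has a unique $H^{s_k}$ solution $u$ on $\R$, and there are $u_\pm\in H^{s_k}(\M)$ such that
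\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Box}u_\pm\|_{H^{s_k}}=0.
\]
\end{enumerate}
\end{theorem}

The cases $k\geq2$, $s=s_k$ and $k=1$, $s>0$ make up \cite[Theorem 1.1]{BSTW25}. The endpoint $k=1$, $s=0$ is due to Deng, Fan and Zhao \cite{DFZ25}. Our uniqueness class contains the one used in \cite{BSTW25}; see Remark \ref{classes}.

\begin{remark}\rm
The proof in \cite{BSTW25} has five stages:
\begin{enumerate}
\item a local $L^4$ estimate with an $N^\epsilon$ loss;
\item removal of that loss in $L^p$, $p>4$, after Killip and Vi\c{s}an \cite{KV16};
\item a global $\ell^8L^4$ estimate, after Barron, Christ and Pausader \cite{BCP21};
\item a second, global, $\epsilon$-removal argument, quoted from Barron \cite{B21};
\item multilinear estimates in spaces built from $U^p$ and $V^p$, after Herr, Tataru and Tzvetkov \cite{HTT11}.
\end{enumerate}
The later paper \cite{DFZ25} treats the cubic equation by Picard iteration in $L^4$, but it does not address $k\geq2$. We replace all five stages by Propositions \ref{local} and \ref{global} below and a product rule. Beyond basic Fourier analysis, the only result we quote is the weak Young inequality. The $\ell^qL^p$ estimates of \cite{BSTW25} are neither used nor reproved.
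\end{remark}

For the elliptic equation, the study of periodic Strichartz estimates goes back to Bourgain \cite{B93}, and Takaoka and Tzvetkov \cite{TT01} proved the lossless $L^4$ estimate on $\R\times\T$. Tzvetkov and Visciglia \cite{TV12} obtained scattering on product spaces from dispersion in the Euclidean variables alone, for data in anisotropic spaces. At critical regularity the usual tools have been the $\ell^qL^p$ norms of Hani and Pausader \cite{HP14}; see \cite{B21,BCP21} and the recent work \cite{Y26}.

We now state the two linear estimates. The first is needed only for $k=1$.

\begin{proposition}\label{local}
For all $f\in L^2(\M)$,
\begin{equation}\label{L4}
\|e^{it\Box}f\|_{L^4([-1,1]\times\M)}\lesssim\|f\|_{L^2(\M)}.
\end{equation}
\end{proposition}

\begin{remark}\rm
This estimate is the main theorem of \cite{DFZ25}. As in that paper, and in \cite{TT01,HK24} for the elliptic flow, we reduce it to a positive form on frequency parallelograms. We also take from \cite{DFZ25} the idea of pairing the four vertices differently in different regions. There the regions are defined by a quartic condition on the diagonals, and they are estimated through a measure lemma for semi-algebraic sets and a case analysis. We instead compare coordinates of the two sides. The only set left to measure is then a union of $O(|a|)$ intervals of length $1/|a|$.
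\end{remark}

The second estimate handles all the higher nonlinearities, locally and globally in time.

\begin{proposition}\label{global}
Let $k\geq2$. For all $f\in H^{s_k}(\M)$,
\begin{equation}\label{Linf}
\|e^{it\Box}f\|_{L^{2k}(\R;L^\infty(\M))}\lesssim\|f\|_{H^{s_k}(\M)}.
\end{equation}
\end{proposition}

\begin{remark}\rm
The Euclidean analogue of \eqref{Linf} is known. Guo, Li, Nakanishi and Yan \cite[Section 2]{GLNY18} prove it by applying $TT^*$ to the full kernel rather than to its dyadic pieces, and we follow that plan. Closing a contraction with an $L^q_tL^\infty_x$ norm is also a known device; see \cite{BGT04} for subcritical data on compact manifolds and \cite{HS15} for fractional equations. What we add is that \eqref{Linf} holds on the cylinder, for all time and at exactly the critical regularity. We are not aware of an earlier statement of this fact. For $k\geq3$ the proof uses no cancellation in the periodic variable. For $k=2$ that argument fails by a logarithm, and one Weyl differencing repairs it.
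\end{remark}

\subsection{Outline of the paper}
Section \ref{prelim} fixes notation and proves the product rule. Propositions \ref{local} and \ref{global} are proved in Sections \ref{LSE} and \ref{GSE}, which are independent of each other. Section \ref{nonlinear} contains the contraction argument.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Implicit constants may depend on $k$ and $s$. We take $\T=\R/2\pi\Z$; the rescaling $u\mapsto L^{1/k}u(L^2t,Lx,Ly)$ converts any other period to this one. Frequencies are written $\zeta=(\xi,j)\in\Gamma:=\R\times\Z$, and $d\zeta$ is the product of Lebesgue measure and counting measure. We normalize the Fourier transform by
\[
f(x,y)=\int_\Gamma e^{i(x\xi+yj)}\widehat f(\zeta)\,d\zeta,
\]
so that $e^{it\Box}$ has symbol $e^{-itH(\zeta)}$ with $H(\zeta)=\xi^2-j^2$. The Duhamel operator is
\[
\I F(t):=\int_0^te^{i(t-\tau)\Box}F(\tau)\,d\tau.
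\]
Fix a radial $\varphi\in C_c^\infty(\R^2;[0,1])$ that equals $1$ for $|\zeta|\leq1$ and vanishes for $|\zeta|\geq2$. For $N\in\{1,2,4,\dots\}$, let $P_{\leq N}$ have symbol $\varphi(\zeta/N)$, and put $P_{>N}=1-P_{\leq N}$. These operators commute with complex conjugation. They are bounded on $L^p(\M)$, $1\leq p\leq\infty$, uniformly in $N$, since the kernel of $P_{\leq N}$ is the periodization of an $L^1$-normalized Schwartz function.

\subsection{Hardy--Littlewood--Sobolev inequality}
We use this inequality in its general form, the weak Young inequality \cite[Section 4.3]{LL01}.

\begin{lemma}\label{young}
Let $1<r<\infty$. Suppose that $\kappa:\R\to[0,\infty]$ is measurable and that $|\{\kappa>\mu\}|\leq K^r\mu^{-r}$ for all $\mu>0$. Then, for $\phi\geq0$,
\[
\iint_{\R^2}\kappa(t-\tau)\phi(t)\phi(\tau)\,d\tau\,dt\lesssim_rK\|\phi\|_{L^{(2r)'}(\R)}^2.
\]
\end{lemma}

\subsection{Function spaces}
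For $s>0$, let $B^s_p$ be the Besov space on $\M$ with norm
\[
\|f\|_{B^s_p}:=\|f\|_{L^p}+\Big(\sum_NN^{2s}\|P_{>N}f\|_{L^p}^2\Big)^{1/2}.
\]
By convention, $B^0_p:=L^p$. Plancherel's theorem shows that $B^s_2=H^s$ with equivalent norms. The following product rule is standard, and we include its proof.

\begin{lemma}\label{product}
Let $s\geq0$, and let $p,r,\rho\in[1,\infty]$ satisfy $\frac1r=\frac1p+\frac{2k}\rho$. Then
\[
\|f_1\cdots f_{2k+1}\|_{B^s_r}\lesssim\sum_{l=1}^{2k+1}\|f_l\|_{B^s_p}\prod_{m\neq l}\|f_m\|_{L^\rho}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality bounds the $L^r$ norm of the product, which settles the case $s=0$. Let $s>0$ and fix a dyadic $L\geq4k+2$. The operator $P_{>LN}$ annihilates $\prod_lP_{\leq N}f_l$. Telescoping therefore gives
\[
\Big\|P_{>LN}\prod_lf_l\Big\|_{L^r}\lesssim\Big\|\prod_lf_l-\prod_lP_{\leq N}f_l\Big\|_{L^r}
\lesssim\sum_l\|P_{>N}f_l\|_{L^p}\prod_{m\neq l}\|f_m\|_{L^\rho}.
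\]
Multiply by $N^s$ and take the $\ell^2$ norm in $N$. The finitely many scales below $L$ are controlled by the $L^r$ norm of the product.
\end{proof}

\section{Local Strichartz estimates}\label{LSE}

\begin{proof}[Proof of Proposition \ref{local}]
By density we may assume that $\widehat f\in C_c^\infty(\Gamma)$. For $\alpha=(a,m)$ and $\beta=(b,n)$ in $\Gamma$, we have
\[
H(\zeta)-H(\zeta+\alpha)-H(\zeta+\beta)+H(\zeta+\alpha+\beta)=2(ab-mn).
\]
Hence Plancherel's theorem gives
\[
\|e^{it\Box}f\|_{L^4(\M)}^4=(2\pi)^2\int_{\Gamma^3}e^{-2it(ab-mn)}\widehat f(\zeta)\,\overline{\widehat f(\zeta+\alpha)}\;\overline{\widehat f(\zeta+\beta)}\,\widehat f(\zeta+\alpha+\beta)\,d\zeta\,d\alpha\,d\beta.
\]
Integrate this against the Fej\'er kernel $4t^{-2}\sin^2(t/2)$. That kernel is nonnegative and bounded below on $[-1,1]$, and its Fourier transform is bounded and supported in $[-1,1]$. With $g=|\widehat f|$, we obtain
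\begin{equation}\label{form}
\|e^{it\Box}f\|_{L^4([-1,1]\times\M)}^4\lesssim\iint_{|ab-mn|\leq\frac12}Q(\alpha,\beta)\,d\alpha\,d\beta,
\end{equation}
where
\[
Q(\alpha,\beta):=\int_\Gamma g(\zeta)g(\zeta+\alpha)g(\zeta+\beta)g(\zeta+\alpha+\beta)\,d\zeta.
\]

On the domain of integration in \eqref{form},
\[
|n|\leq2|a|\quad\text{or}\quad|m|\leq2|b|.
\]
Indeed, if both inequalities fail, then $mn$ is a nonzero integer and $|ab|<\frac14|mn|$, so that $|ab-mn|>\frac34$. Both $Q$ and the domain are symmetric in $\alpha$ and $\beta$. It is therefore enough to integrate over the part where $|n|\leq2|a|$.

\smallskip
\noindent{\bf Case A.} $|a|\geq\frac12$.
Fix $\alpha$. There are at most $4|a|+1\leq6|a|$ choices of $n$, and each confines $b$ to an interval of length $1/|a|$. So $\beta$ ranges over a set of measure at most $6$. By Cauchy--Schwarz,
\[
Q(\alpha,\beta)\leq\int_\Gamma g(\zeta)^2g(\zeta+\alpha)^2\,d\zeta.
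\]
Integrating in $\beta$ and then in $\alpha$, we see that this case contributes at most $6\|g\|_{L^2}^4$.

\smallskip
\noindent{\bf Case B.} $|a|<\frac12$.
Here $n=0$. We drop the restriction on $b$ and use Cauchy--Schwarz again:
\[
\int_\R Q\big(\alpha,(b,0)\big)\,db=\sum_j\Big(\int_\R g(\xi,j)g(\xi+a,j+m)\,d\xi\Big)^2
\leq\sum_j\|g(\cdot,j)\|_{L^2}^2\|g(\cdot,j+m)\|_{L^2}^2.
\]
Summing in $m$ and integrating over $|a|<\frac12$, we see that this case contributes at most $\|g\|_{L^2}^4$.

\smallskip
The integral in \eqref{form} is thus at most $14\|g\|_{L^2}^4$, and \eqref{L4} follows.
\end{proof}

The inhomogeneous estimates follow by duality and the argument of Christ and Kiselev \cite{CK01}, which we reproduce.

\begin{corollary}\label{inhom}
For every interval $J\subset[-1,1]$,
\begin{align}
\Big\|\int_Je^{-i\tau\Box}F(\tau)\,d\tau\Big\|_{L^2(\M)}&\lesssim\|F\|_{L^{4/3}(J\times\M)},\label{dual}\\
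\|\I F\|_{L^4([-1,1]\times\M)}&\lesssim\|F\|_{L^{4/3}([-1,1]\times\M)}.\label{retarded}
\end{align}
\end{corollary}

\begin{proof}
The bound \eqref{dual} is dual to \eqref{L4}. For \eqref{retarded}, time reversal allows us to work on $[0,1]$. By density and homogeneity we may take $F$ smooth and compactly supported, with $\|F\|_{L^{4/3}}<1$. For $t\in[0,1]$, $\nu\geq1$ and $0\leq l<2^\nu$, define
\[
\psi(t):=\int_0^t\|F(\tau)\|_{L^{4/3}}^{4/3}\,d\tau\in[0,1),\qquad
J_{\nu,l}:=\psi^{-1}\big([l2^{-\nu},(l+1)2^{-\nu})\big).
\]
By considering the first binary digit at which $\psi(\tau)$ and $\psi(t)$ differ, we see that $\psi(\tau)<\psi(t)$ if and only if $(\tau,t)\in J_{\nu,l}\times J_{\nu,l+1}$ for some $\nu$ and some even $l$. This pair $(\nu,l)$ is unique. Since $F$ vanishes on any interval where $\psi$ is constant,
\[
\I F(t)=\sum_{\nu\geq1}\ \sum_{l\text{ even}}\mathbf 1_{J_{\nu,l+1}}(t)\,e^{it\Box}\int_{J_{\nu,l}}e^{-i\tau\Box}F(\tau)\,d\tau.
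\]
By \eqref{L4} and \eqref{dual}, each term has $L^4$ norm $O(2^{-3\nu/4})$. For fixed $\nu$ there are at most $2^\nu$ terms, and their time supports are disjoint. Hence $\|\I F\|_{L^4}\lesssim\sum_\nu2^{\nu/4}2^{-3\nu/4}\lesssim1$.
\end{proof}

\section{Global Strichartz estimates}\label{GSE}

Throughout this section $k\geq2$, $s=s_k\in[\frac12,1)$ and $0<\lambda\leq1$. Write $\Delta=\partial_x^2+\partial_y^2$. The operator $e^{\lambda\Delta+it\Box}$ is convolution with
\[
\frac{e^{-x^2/(4(\lambda+it))}}{\sqrt{4\pi(\lambda+it)}}\cdot\frac1{2\pi}\sum_{j\in\Z}e^{-(\lambda-it)j^2+ijy}.
\]
The Gaussian in the numerator has modulus at most one. Therefore
\begin{equation}\label{disp}
\|e^{\lambda\Delta+it\Box}\|_{L^1\to L^\infty}\lesssim\frac{\theta_\lambda(t)}{(\lambda+|t|)^{1/2}},
\qquad\theta_\lambda(t):=\sup_{y\in\T}\Big|\sum_{j\in\Z}e^{-(\lambda-it)j^2+ijy}\Big|.
\end{equation}
Comparison with an integral gives
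\begin{equation}\label{gauss}
\sum_{j\in\Z}e^{-\lambda(j+c)^2}\leq1+\sqrt{\pi/\lambda}\lesssim\lambda^{-1/2},\qquad c\in\R.
\end{equation}
In particular $\theta_\lambda\lesssim\lambda^{-1/2}$, and this is all we need for $k\geq3$. For $k=2$ we use a gain on average. It comes from Weyl differencing and the orthogonality behind Zygmund's $L^4$ inequality \cite{Z74}.

\begin{lemma}\label{weyl}
For all $T>0$ and $0<\lambda\leq1$,
\[
\|\theta_\lambda\|_{L^4(-T,T)}\lesssim T^{1/4}\lambda^{-3/8}+\lambda^{-1/4}.
\]
\end{lemma}

\begin{proof}
Square the sum in \eqref{disp} and group the terms by the difference $h$ of the two indices. This gives
\[
\theta_\lambda(t)^2\leq\sum_{h\in\Z}|c_h(t)|,\qquad c_h(t):=\sum_{j\in\Z}e^{-\lambda(j^2+(j+h)^2)}e^{2ijht}.
\]
By \eqref{gauss}, $|c_0|\lesssim\lambda^{-1/2}$. For $h\neq0$ the function $c_h$ has period $\pi/|h|$. By Parseval's identity and \eqref{gauss}, the mean of $|c_h|^2$ over a period is
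\[
\sum_je^{-2\lambda(j^2+(j+h)^2)}=e^{-\lambda h^2}\sum_je^{-4\lambda(j+h/2)^2}\lesssim\lambda^{-1/2}e^{-\lambda h^2}.
\]
The interval $(-T,T)$ is covered by periods of total length at most $2T+\pi/|h|$. Consequently,
\begin{align*}
\|\theta_\lambda\|_{L^4(-T,T)}^2\leq\sum_h\|c_h\|_{L^2(-T,T)}
&\lesssim T^{1/2}\lambda^{-1/2}+\lambda^{-1/4}\sum_{h\geq1}(T^{1/2}+h^{-1/2})e^{-\lambda h^2/2}\\
&\lesssim T^{1/2}\lambda^{-3/4}+\lambda^{-1/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{kernel}
The function
\[
\kappa(t):=\int_0^1\lambda^{s-1}(\lambda+|t|)^{-1/2}\theta_\lambda(t)\,d\lambda
\]
satisfies $|\{\kappa>\mu\}|\lesssim\mu^{-k}$ for all $\mu>0$.
\end{lemma}

\begin{proof}
If $k\geq3$, then $\frac12<s<1$, and the bound $\theta_\lambda\lesssim\lambda^{-1/2}$ gives
\[
\kappa(t)\lesssim\int_0^\infty\lambda^{s-3/2}(\lambda+|t|)^{-1/2}\,d\lambda=C|t|^{s-1}=C|t|^{-1/k}.
\]
If $k=2$, then $s=\frac12$. For every $T>0$, Minkowski's inequality and Lemma \ref{weyl} give
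\begin{align*}
\|\kappa\|_{L^4(T\leq|t|\leq2T)}
&\lesssim\int_0^1\lambda^{-1/2}(\lambda+T)^{-1/2}\big(T^{1/4}\lambda^{-3/8}+\lambda^{-1/4}\big)\,d\lambda\\
&\leq T^{-1/4}\int_0^1\lambda^{-7/8}\,d\lambda+\int_0^\infty\lambda^{-3/4}(\lambda+T)^{-1/2}\,d\lambda\lesssim T^{-1/4}.
\end{align*}
Summing fourth powers over the scales $T,2T,4T,\dots$ yields $\int_{|t|\geq T}\kappa^4\,dt\lesssim T^{-1}$. By Chebyshev's inequality, $|\{\kappa>\mu\}|\lesssim T+\mu^{-4}T^{-1}$. Now take $T=\mu^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Restricting the integral to $\lambda\leq(1+|\zeta|^2)^{-1}$ shows that
\[
\int_0^1\lambda^{s-1}e^{-\lambda|\zeta|^2}\,d\lambda\gtrsim(1+|\zeta|^2)^{-s}.
\]
Let $F\in C_c^\infty(\R\times\M)$ and $w=\int_\R e^{-it\Box}F(t)\,dt$. By the last display, \eqref{disp}, and Lemmas \ref{kernel} and \ref{young},
\begin{align*}
\|w\|_{H^{-s}}^2&\lesssim\int_0^1\lambda^{s-1}\langle e^{\lambda\Delta}w,w\rangle\,d\lambda
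=\int_0^1\lambda^{s-1}\iint\big\langle e^{\lambda\Delta+i(t-\tau)\Box}F(\tau),F(t)\big\rangle\,d\tau\,dt\,d\lambda\\
&\lesssim\iint\kappa(t-\tau)\|F(\tau)\|_{L^1}\|F(t)\|_{L^1}\,d\tau\,dt
\lesssim\|F\|_{L^{(2k)'}(\R;L^1)}^2.
\end{align*}
If $\widehat f\in C_c^\infty(\Gamma)$, it follows that
\[
\Big|\int_\R\langle e^{it\Box}f,F(t)\rangle\,dt\Big|=|\langle f,w\rangle|\lesssim\|f\|_{H^s}\|F\|_{L^{(2k)'}(\R;L^1)}.
\]
Taking the supremum over $F$ proves \eqref{Linf} for such $f$. The general case follows by density.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{nonlinear}

We use the classical fixed point scheme of Cazenave and Weissler \cite{CW90}. Fix $k\geq1$ and $s\geq s_k$. Let $I\ni0$ be a closed interval, with $I\subset[-1,1]$ if $k=1$. Writing $C_b$ for bounded continuous functions, define
\begin{align*}
Z(I)&:=C_b(I;H^s),&\cN(I)&:=L^1(I;H^s)&&\text{if }k\geq2,\\
Z(I)&:=C_b(I;H^s)\cap L^4(I;B^s_4),&\cN(I)&:=L^{4/3}(I;B^s_{4/3})&&\text{if }k=1.
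\end{align*}
We work in the Banach space $W(I):=Z(I)\cap S(I)$, normed by the sum of the two norms. The interval is omitted when it is clear. All these norms are invariant under complex conjugation.

\begin{lemma}\label{estimates}
With constants independent of $I$,
\begin{gather}
\|e^{it\Box}f\|_W\lesssim\|f\|_{H^s},\qquad\|\I F\|_W\lesssim\|F\|_{\cN},\label{linear}\\
\|u_1\cdots u_{2k+1}\|_{\cN}\lesssim\sum_{l=1}^{2k+1}\|u_l\|_Z\prod_{m\neq l}\|u_m\|_S.\label{multi}
\end{gather}
\end{lemma}

\begin{proof}
Let $k\geq2$. The first bound in \eqref{linear} follows from Proposition \ref{global} and unitarity. The second follows from the first by Minkowski's inequality in $\tau$.

Let $k=1$. For $s=0$, \eqref{linear} follows from Proposition \ref{local} and Corollary \ref{inhom}, with $F$ extended by zero. For $s>0$, apply the same results also to $P_{>N}f$ and $P_{>N}F$, multiply by $N^s$ and take the $\ell^2$ norm in $N$. Since $\frac43\leq2\leq4$, Minkowski's inequality lets us exchange this norm with the time norms on both sides. In the same way, \eqref{dual} gives
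\[
\Big\|\int_Je^{-i\tau\Box}F(\tau)\,d\tau\Big\|_{H^s}\lesssim\|F\|_{\cN(J)}
\]
for intervals $J\subset I$. Hence $\I F$ is continuous with values in $H^s$.

For \eqref{multi}, apply Lemma \ref{product} at each fixed time, and then H\"older's inequality in time. The exponents are $(r,p,\rho)=(2,2,\infty)$ if $k\geq2$, and $(r,p,\rho)=(\frac43,4,4)$ if $k=1$.
\end{proof}

Put $G(u)=|u|^{2k}u$. The difference $G(u)-G(v)$ is a sum of $2k+1$ products. Each has one factor $u-v$ or $\overline{u-v}$, and its other factors are among $u,\bar u,v,\bar v$. Lemma \ref{estimates} therefore gives
\begin{align}
\|\I G(u)\|_W&\lesssim\|u\|_Z\|u\|_S^{2k},\label{size}\\
\|\I[G(u)-G(v)]\|_W&\lesssim\big(\|u\|_W+\|v\|_W\big)\big(\|u\|_S+\|v\|_S\big)^{2k-1}\|u-v\|_W.\label{diff}
\end{align}

\begin{proposition}\label{contraction}
There is $c>0$, depending only on $k$ and $s$, with the following property. Suppose that $0<\eta\leq A$ and $A\eta^{2k-1}\leq c$. Then every $u_0$ in the open set
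\[
\mathcal D:=\big\{f\in H^s:\|e^{it\Box}f\|_{Z(I)}<A,\ \|e^{it\Box}f\|_{S(I)}<\eta\big\}
\]
gives rise to a solution $u\in W(I)$ of \eqref{HNLS}, and $u_0\mapsto u$ is Lipschitz from $\mathcal D$ to $W(I)$.
\end{proposition}

\begin{proof}
Consider $\Phi(u)=e^{it\Box}u_0-i\sigma\I G(u)$ on the closed set
\[
B:=\{u\in W:\|u\|_Z\leq2A,\ \|u\|_S\leq2\eta\}.
\]
If $c$ is small, then \eqref{size} and \eqref{diff} give, for $u,v\in B$,
\begin{align*}
\|\I G(u)\|_W&\leq CA\eta^{2k}\leq\eta,\\
\|\I[G(u)-G(v)]\|_W&\leq CA\eta^{2k-1}\|u-v\|_W\leq\tfrac12\|u-v\|_W.
\end{align*}
Thus $\Phi$ maps $B$ to itself and is a contraction. If $u$ and $v$ are the fixed points for data $u_0,v_0\in\mathcal D$, then $\|u-v\|_W\leq C\|u_0-v_0\|_{H^s}+\frac12\|u-v\|_W$. This gives the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} An $H^s$ solution is also an $H^{s_k}$ solution, so we may take $s=s_k$. Then $W(J)=C(J;H^{s_k})\cap S(J)$ for compact $J$, including when $k=1$. Suppose that two solutions $u$ and $v$ agree at a time $t_0$, which we translate to $0$. As $J$ shrinks to $t_0$, their $W(J)$ norms stay bounded and their $S(J)$ norms tend to zero. For short $J$, \eqref{diff} then gives $\|u-v\|_{W(J)}\leq\frac12\|u-v\|_{W(J)}$, so $u=v$ on $J$. The set of times at which $u=v$ is thus open, closed and nonempty, and so it is the whole interval of existence.

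\smallskip
\emph{Local existence.} Let $\|u_0\|_{H^s}\leq R$. By \eqref{linear} there is $A=A(R)$ such that $\|e^{it\Box}u_0\|_{Z([-1,1])}<A$. Choose $\eta=\eta(R)$ as in Proposition \ref{contraction}. Let $q=\max\{4,2k\}$ be the time exponent of $S$. We apply Bernstein's inequality to $P_{\leq N}u_0$, and Proposition \ref{local} or \ref{global} to $P_{>N}u_0$. For $T\leq1$, this gives
\[
\|e^{it\Box}u_0\|_{S([-T,T])}\lesssim T^{1/q}NR+\|P_{>N}u_0\|_{H^{s_k}}.
\]
Taking $N$ large and then $T$ small makes the left side less than $\eta$. Hence $u_0\in\mathcal D$ for $I=[-T,T]$, and Proposition \ref{contraction} applies. If $s>s_k$, the last term is $O(N^{s_k-s}R)$, so $N$ and $T$ depend only on $R$. This proves (i).

\smallskip
\emph{Global existence and scattering.} Let $k\geq2$ and $s=s_k$. Apply Proposition \ref{contraction} with $I=\R$ and $A=\eta=c^{1/(2k)}$. By \eqref{linear}, $\mathcal D$ contains a ball $\{\|u_0\|_{H^{s_k}}\leq\epsilon\}$. For such data the solution belongs to $W(\R)$, so $G(u)\in L^1(\R;H^{s_k})$ by \eqref{multi}. Define
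\[
u_\pm:=u_0-i\sigma\int_0^{\pm\infty}e^{-i\tau\Box}G(u(\tau))\,d\tau\in H^{s_k}.
\]
Then
\[
\|u(t)-e^{it\Box}u_\pm\|_{H^{s_k}}\leq\Big|\int_t^{\pm\infty}\|G(u(\tau))\|_{H^{s_k}}\,d\tau\Big|\longrightarrow0\qquad\text{as }t\to\pm\infty.
\]
This proves (ii).
\end{proof}

\begin{remark}\label{classes}\rm
The solutions of \cite{BSTW25} are constructed in a space $X^s$ that embeds in $U^q_\Box H^s$ for every $q>2$. An atom of the latter space has the form $\sum_l\mathbf 1_{J_l}(t)e^{it\Box}\phi_l$, with disjoint intervals $J_l$ and $\sum_l\|\phi_l\|_{H^s}^q=1$. For $q=\max\{4,2k\}$ and $s\geq s_k$, Propositions \ref{local} and \ref{global} bound the $S(I)$ norm of such an atom. Hence $X^s(I)\subset S(I)$. Our uniqueness statement therefore implies uniqueness in $X^s\cap C_tH^s$, and the two constructions give the same solutions.
\end{remark}

\end{document}
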